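\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{setspace}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{\bf Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\WTA}{\mathbf{v}^{\rm WTA}}
\newcommand{\EPS}{\mathbf{v}^{\rm EPS}}

\begin{document}
\title{Tournaments as Random Hurdles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the main results of Drugov, Ryvkin and Zhang on tournaments with a minimum performance standard. Any monotone pay scheme confronts each player with a random hurdle, and his marginal incentive is the expected density of noise at that hurdle. The optimality of winner-take-all and of equal prize sharing, both among tournaments and among cardinal pay schemes, then follows from one budget inequality. The condition for the standard to be at the global mode follows because winner-take-all is, up to scale, any other tournament with an additional random standard. The proof also needs less than the original. Anonymity plays no role, and a decreasing failure rate, in place of log-convexity, makes equal prizes optimal among all monotone pay schemes.
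\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

A firm that divides a bonus pool by rank can withhold the bonus from anyone who misses a target. It then has two decisions to make: where to put the target and how to divide the pool. Which choices elicit the most effort? Could the firm gain by using the performance figures themselves?

\cite{DRZ}, henceforth DRZ, answer these questions in the additive noise model of \cite{LR}. Their main result has four parts, their Propositions 1--4. First, for given prizes, the best standard is at a mode of performance no lower than the global mode. Second, the global mode is best for all prize schedules exactly when it is best for \emph{winner-take-all} (WTA). Third, WTA is the best schedule when noise has an increasing failure rate (IFR) above the global mode, and \emph{equal prize sharing} (EPS) is best when it has a decreasing failure rate (DFR). Fourth, under log-concave and log-convex noise, respectively, no anonymous, monotone pay scheme does better than these two tournaments.

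In this paper, we prove all four parts from one representation of pay. Draw a number $U$ uniformly from $(0,1)$, and call a player's \emph{hurdle} the shock he needs in order to be paid more than $U$. His expected pay is the probability of clearing the hurdle, and his marginal incentive is the expected density of noise at it.

For intuition about prizes, note that a hurdle at $x$ generates incentives $f(x)$ and costs $1-F(x)$, where $f$ and $F$ are the density and distribution of noise. A dollar paid for clearing it therefore buys incentives equal to the failure rate at $x$. There is only one dollar to pay. Under DFR, it buys the most at the lowest hurdle, which is what EPS uses. Under IFR, it buys the most at the highest hurdle. In a tournament, the strongest rival anyone can beat is the runner-up, and WTA spends the whole dollar on beating him. These observations become proofs of a few lines each, and the first one is not confined to tournaments.

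For intuition about the standard, note that the hurdle under WTA is the best shock among a player's rivals. It can be generated from the hurdle under any other prize schedule by imposing a second, independent standard. Doing so can only push the best threshold up, for the same reason that the best threshold is never below the global mode.

\paragraph{Related literature}
The results are due to DRZ, apart from the weaker hypotheses of Proposition \ref{p4}. We keep their pointwise comparison for Proposition \ref{p1}, which is already short; the simplification is in the derivation of marginal incentives and in Propositions \ref{p2}--\ref{p4}.

Several ingredients are known. Writing a monotone function as a mixture of step functions is standard in mechanism design \citep[see, e.g.,][]{KMS}. \cite{PS} use the failure rate to measure the return to incentives in single-agent contracts. \cite{DR20} use it to rank prize schedules in tournaments without a standard, and \cite{DR25} interpret such schedules as distributions of performance cutoffs. Our last step in the log-concave case, paying the player with the highest positive likelihood ratio, is that of \cite{K} and parallels \cite{M}. DRZ mention a proof along Myerson's lines and attribute the suggestion to Alex Suzdaltsev. Finally, the monotone ratio behind Proposition \ref{p2} is an instance of the reversed hazard rate order \citep{SS}, and the resulting comparison of maximizers is akin to those of \cite{QS}. The proofs below invoke no result from these sources.

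\bigskip

Section \ref{sec:model} describes the model and constructs the hurdles. Section \ref{sec:tour} treats tournaments. Section \ref{sec:card} treats cardinal pay schemes and compares the proofs, and Section \ref{sec:concl} concludes. The propositions are numbered as in DRZ and proved in Appendix \ref{app}.

\section{The Model}
\label{sec:model}

Each of $n\ge2$ risk-neutral players chooses an effort $e_i\ge0$ and produces $Y_i=e_i+X_i$. The shocks $\mathbf X=(X_1,\dots,X_n)$ are i.i.d.\ with distribution $F$, survival function $\bar F=1-F$, and a possibly unbounded support $[\underline x,\overline x]$. The density $f$ is bounded and continuous on the support, and $f(\overline x)=0$ (as a limit if $\overline x=\infty$). We set $f=0$ off the support and at $\pm\infty$, so $f$ is right-continuous on $\R$. Its largest global maximizer, $x_m$, is the \emph{global mode}. The cost of effort $c$ is strictly increasing, has $c(0)=c'(0)=0$, and is $C^1$ and strictly convex on $[0,\bar e]$, where $\bar e=c^{-1}(1)<\infty$. Throughout, ``increasing'' and ``decreasing'' are meant weakly, and $a\vee b=\max\{a,b\}$.

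A \emph{monotone pay scheme} is a measurable map $\mathbf w:\R^n\to\R^n_+$ such that $w_i(\mathbf y)$ is increasing in $y_i$ and $\sum_iw_i(\mathbf y)\le1$. A \emph{tournament} $(\rho,\vv)$ is a special case. It has a standard $\rho$ and prizes $v_1\ge\dots\ge v_n\ge0$ summing to one, and it pays $v_r$ to the player ranked $r$ provided his output is at least $\rho$. Ties, which have probability zero, are settled by equal division. We write $\WTA=(1,0,\dots,0)$ and $\EPS=(\frac1n,\dots,\frac1n)$. The principal seeks the highest $e$ such that all players choosing $e$ is an equilibrium. Since pay is at most one, any such $e$ is at most $\bar e$.

\paragraph{Hurdles}
Fix a monotone pay scheme and a common effort $e$. Let $U$ be uniform on $(0,1)$ and independent of $\mathbf X$. Listing own output first, define player $i$'s \emph{hurdle} as
\[
T_i=\inf\{x\in\R: w_i(e+x,\,e+\mathbf X_{-i})>U\}\in[-\infty,\infty].
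\]
It depends only on $U$ and the rivals' shocks, so it is independent of $X_i$. Suppose the player reduces his effort by $\varepsilon\ge0$. By monotonicity, his pay exceeds $U$ exactly when $X_i-\varepsilon>T_i$, apart from the null event $X_i-\varepsilon=T_i$. His expected pay is thus $\Pp(X_i>T_i+\varepsilon)$, and for $\varepsilon=0$ we have
\begin{equation}
\label{pay}
\Pp(X_i>T_i\mid\mathbf X)=w_i(\mathbf Y)\quad\text{almost surely}.
\end{equation}
If $e>0$ is an equilibrium, the reduction is not profitable:
\[
c(e)-c(e-\varepsilon)\le\E[F(T_i+\varepsilon)-F(T_i)].
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. As $f$ is bounded and right-continuous, we get $c'(e)\le\E f(T_i)$, which also holds if $e=0$. Every symmetric equilibrium therefore satisfies
\begin{equation}
\label{foc}
c'(e)\le I\equiv\frac1n\sum_{i=1}^n\E f(T_i).
\end{equation}

\paragraph{Hurdles in a tournament}
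Call $t=\rho-e$ the \emph{threshold}, and let $R$ be the number of prizes exceeding $U$. A player is paid more than $U$ when he meets the standard and finishes in the top $R$. Hence $T_i=t\vee Z_i$, where $Z_i$ is the $R$-th highest shock among his rivals, with $Z_i=\infty$ if $R=0$ and $Z_i=-\infty$ if $R=n$. Writing $Z=Z_1$, we see that $I$ equals
\begin{equation}
\label{g}
g(t;\vv)=\E f(t\vee Z).
\end{equation}
Since $\Pp(R=r)=v_r-v_{r+1}$ for $r\ge1$, with $v_{n+1}=0$, this is the marginal benefit function $g$ of DRZ. Their $B_1(t)$ is $g(t;\WTA)$.

DRZ state their results under the first-order approach, and so do we. We need only the following part of that assumption: if $t$ maximizes $g(\cdot;\vv)$, then
\begin{equation}
\label{impl}
e^*=c'^{-1}(g(t;\vv))\quad\text{is an equilibrium under prizes $\vv$ and standard}\quad\rho^*=e^*+t.
\end{equation}
``Prizes $\vv$ with threshold $t$'' will always refer to this effort and this standard. Because $c'$ is strictly increasing, (\ref{foc}) and (\ref{impl}) reduce the principal's problem to maximizing $g$ or, over general schemes, to showing that a tournament attains the largest possible $I$.

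\section{Optimal Tournaments}
\label{sec:tour}

\subsection{The Choice of the Standard}

For $t\le x_m$ we have $f(t\vee z)\le f(x_m\vee z)$ for every $z$: the two sides agree if $z\ge x_m$, and otherwise the right side is the maximum of $f$. By (\ref{g}), therefore,
\begin{equation}
\label{up}
g(t;\vv)\le g(t\vee x_m;\vv)\quad\text{for all }t.
\end{equation}
A similar comparison applies whenever the threshold is moved uphill along $f$. For the next result only, we follow DRZ in taking $f$ to have finitely many modes.\footnote{That is, there are modes $m_1<\dots<m_K$, one of them $x_m$, such that $f$ increases up to $m_1$, decreases after $m_K$, and first decreases and then increases between consecutive modes.}

\begin{proposition}
\label{p1}
For every prize schedule, some mode $t^*\ge x_m$ of $f$ is an optimal threshold.
\end{proposition}

Which mode is best can depend on the prizes. To see whether the global mode always is, one schedule needs to be checked.

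\begin{proposition}
\label{p2}
The threshold $x_m$ is optimal for every prize schedule if and only if it is optimal for WTA, that is, if and only if it maximizes $g(\cdot;\WTA)$.
\end{proposition}

The proof constructs, for each $\vv$, a random threshold $S\ge x_m$ such that
\begin{equation}
\label{second}
v_1\,g(t;\WTA)=\E\,g(t\vee S;\vv)\quad\text{for all }t\ge x_m.
\end{equation}
This has the same form as (\ref{g}), with $g(\cdot;\vv)$ in the role of $f$. The argument for (\ref{up}) can thus be used a second time.

\subsection{The Choice of Prizes}

Let $h=f/\bar F$ be the failure rate, with $h=0$ wherever $f=0$. Noise is IFR on an interval if $h$ increases there, and DFR if $h$ decreases on $(\underline x,\overline x)$. Two facts hold for every monotone pay scheme. First, since $f=h\bar F$ and $T_i$ is independent of $X_i$,
\begin{equation}
\label{hazard}
\E f(T_i)=\E\big[h(T_i)\ind{X_i>T_i}\big].
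\end{equation}
Second, for any nonnegative function $C$ of the shocks, (\ref{pay}) gives the \emph{budget inequality}
\begin{equation}
\label{budget}
\sum_{i=1}^n\E\big[C\,\ind{X_i>T_i}\big]=\E\Big[C\sum_{i=1}^nw_i(\mathbf Y)\Big]\le\E C,
\end{equation}
with equality if the whole budget is paid whenever $C>0$. To bound incentives, it is enough to find a $C$ that bounds the failure rate at every hurdle that is cleared.

\begin{proposition}
\label{p3}
(i) If noise is IFR on $(x_m,\overline x)$, then WTA with its optimal threshold is an optimal tournament. In particular, under the condition of Proposition \ref{p2}, WTA with threshold $x_m$ is optimal.

(ii) If noise is DFR, then $x_m=\underline x$, and EPS with threshold $\underline x$ is an optimal tournament. It induces $e^*=c'^{-1}(f(\underline x)/n)$.

(iii) If $F(x)=1-\exp(-\mu x)$ for $x\ge0$, then every prize schedule with threshold $0$ is optimal, and $\rho^*=e^*=c'^{-1}(\mu/n)$.
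\end{proposition}

\section{Optimal Monotone Pay Schemes}
\label{sec:card}

Neither (\ref{hazard}) nor (\ref{budget}) requires pay to depend on ranks. The passage to cardinal pay therefore needs no new method.

\begin{proposition}
\label{p4}
(i) If $f$ is log-concave on $[x_m,\overline x)$, then WTA with threshold $x_m$ is optimal among all monotone pay schemes.

(ii) If noise is DFR, and in particular if $f$ is log-convex, then EPS with threshold $x_m=\underline x$ is optimal among all monotone pay schemes.
\end{proposition}

This contains Proposition 4 of DRZ, which is restricted to anonymous schemes and to densities that are log-concave or log-convex on the whole support. Part (ii) shows that the optimality of EPS does not depend on a monotone likelihood ratio. For example, it covers the distribution in DRZ's Figure 2, which has $h(x)=1+\exp(-x^2)$ for $x\ge0$. That distribution is DFR but not log-convex, since $-f'/f=h-h'/h$ has slope $1$ at zero.

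\paragraph{Relation to the earlier proofs}
DRZ use a separate method for each of Propositions \ref{p2}--\ref{p4}. For Proposition \ref{p2}, they discard dominated modes and compare adjacent ones, rank by rank, through a single-crossing property. Identity (\ref{second}) handles all thresholds and ranks at once and does not refer to the local modes. For Proposition \ref{p3}, they solve a linear program whose coefficients they rewrite using order statistic densities and a modified failure rate. For Proposition \ref{p4}, they differentiate an $n$-fold integral, partition its domain, relabel variables using anonymity, and integrate by parts. Inequality (\ref{budget}) replaces both of these arguments.

The route through \cite{M} is shorter than DRZ's for Proposition \ref{p4}. It works with the likelihood ratio $-f'/f$, however, and the hypotheses of Proposition \ref{p3} do not make that ratio monotone. Also, under log-convexity, pointwise maximization violates the monotonicity of pay, so ironing or a correlation inequality is needed. Here that step is replaced by the bound $h\le f(\underline x)$.

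\section{Conclusion}
\label{sec:concl}

Once pay is described by hurdles, the results of DRZ reduce to pointwise comparisons. The standard is located by comparing densities at two hurdles. Prizes are chosen by spending the budget, in each realization of noise, where it buys the most incentives. Our upper bounds on effort use only the unprofitability of small downward deviations, so they hold in every symmetric pure strategy equilibrium. The first-order approach is needed only to ensure that the proposed tournaments attain them.

\newpage
\appendix

\section{Proofs}
\label{app}

Let $X_{[1]}$ and $X_{[2]}$ denote the highest and second highest of the $n$ shocks. We ignore null events, so the shocks are distinct and lie in $(\underline x,\overline x)$.

\bigskip

\begin{proof}[Proof of Proposition \ref{p1}]
By (\ref{up}), only thresholds $t\ge x_m$ matter. Moving uphill from such a $t$ leads to a mode $m\ge x_m$ such that $f$ is monotone between $t$ and $m$ and $f(m)\ge f(t)$. Then $f(t\vee z)\le f(m\vee z)$ for every $z$, so $g(t;\vv)\le g(m;\vv)$. The best of these finitely many modes maximizes $g(\cdot;\vv)$.
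\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{p2}]
Only the ``if'' part needs proof. Fix $\vv$ and write $g=g(\cdot;\vv)$. When exactly $k$ rivals have shocks above $x$, the event $Z\le x$ is the event $U<v_{k+1}$. Hence, for $x>x_m$,
\[
\frac{\Pp(Z\le x)}{v_1F(x)^{n-1}}=\sum_{k=0}^{n-1}\frac{v_{k+1}}{v_1}\binom{n-1}{k}\left(\frac{\bar F(x)}{F(x)}\right)^{k}.
\]
The right side is finite and continuous, and it decreases to $1$. Its reciprocal is therefore $\Pp(S\le x)$ for some random variable $S\ge x_m$, which we take independent of $Z$. Note that $\Pp(S\le x)>0$ for all $x>x_m$. By construction, $\Pp(S\vee Z\le x)=v_1F(x)^{n-1}$ for $x>x_m$, and $F^{n-1}$ is the distribution of $Z$ under WTA. The remaining mass of $S\vee Z$ is at $\infty$, where $f$ vanishes. So $\E f(t\vee S\vee Z)=v_1g(t;\WTA)$ for $t\ge x_m$, which is (\ref{second}).

By bounded convergence, $g\ge0$ is continuous on $[x_m,\infty)$ and vanishes at infinity. With (\ref{up}), it has a global maximizer $t^*\ge x_m$. Suppose $t^*>x_m$. The random variable $g(t^*\vee S)-g(S)$ is nonnegative, and by (\ref{second}) its mean is
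\[
v_1\big[g(t^*;\WTA)-g(x_m;\WTA)\big]\le0.
\]
Thus $g(S)=g(t^*)$ almost surely on $\{S<t^*\}$. Since $S$ falls in every neighborhood of $x_m$ with positive probability, continuity gives $g(x_m)=g(t^*)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{p3}]
(i) Fix $t\in[x_m,\overline x)$. If $X_i>T_i=t\vee Z_i$, then $Z_i$ is either $-\infty$ or a rival's shock below $X_i$. Hence $t\le T_i\le t\vee X_{[2]}$ and $X_{[1]}>t$. As $h$ increases on $[x_m,\overline x)$, every cleared hurdle satisfies
\[
h(T_i)\le C\equiv h(t\vee X_{[2]})\,\ind{X_{[1]}>t}.
\]
By (\ref{hazard}) and (\ref{budget}), $ng(t;\vv)\le\E C$. Under WTA this is an equality, because a cleared hurdle equals $t\vee X_{[2]}$ and the whole budget is paid when $X_{[1]}>t$. So $g(t;\vv)\le g(t;\WTA)$. Thresholds below $x_m$ can be ignored by (\ref{up}), and thresholds $t\ge\overline x$ give $g=0$.

(ii) The density $f=h\bar F$ decreases on the support, so $\underline x$ is finite. We have $h\le h(\underline x)=f(\underline x)$ everywhere, so $f\le f(\underline x)\bar F$ and $x_m=\underline x$. By (\ref{hazard}) and (\ref{budget}) with $C=f(\underline x)$,
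\begin{equation}
\label{dfr}
I\le f(\underline x)/n\quad\text{for every monotone pay scheme}.
\end{equation}
Under EPS, $Z=-\infty$ with probability $1/n$ and $Z=\infty$ otherwise. Thus $g(\underline x;\EPS)=f(\underline x)/n$, and the bound is attained.

(iii) With threshold $0$ and any prizes, $h=\mu$ at every cleared hurdle and the whole budget is always paid. So (\ref{dfr}) holds with equality.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{p4}]
(i) On $[x_m,\overline x)$, the function $-\log f$ is convex and is smallest at $x_m$. Let $\lambda$ be its right derivative on $(x_m,\overline x)$, and put $\lambda=0$ on $(-\infty,x_m]$. Then $\lambda$ is nonnegative and increasing. Convex functions are locally absolutely continuous, so we may integrate $-f'=\lambda f$ over $(z\vee x_m,\overline x)$. Since $f(\overline x)=0$, this gives
\[
f(z)\le f(z\vee x_m)=\E\big[\lambda(X_i)\ind{X_i>z}\big]\quad\text{for all }z\in[-\infty,\infty].
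\]
Substitute $z=T_i$, which is independent of $X_i$, and apply (\ref{budget}) with $C=\lambda(X_{[1]})\ge\lambda(X_i)$:
\[
nI\le\sum_{i=1}^n\E\big[\lambda(X_i)\ind{X_i>T_i}\big]\le\E\lambda(X_{[1]}).
\]
Under WTA with threshold $x_m$, every hurdle is at least $x_m$, only the top performer is paid, and he receives the whole budget whenever $\lambda(X_{[1]})>0$. Both inequalities are then equalities.

(ii) For DFR noise, the claim is (\ref{dfr}) together with its attainment by EPS. It remains to recall why a log-convex $f$ is DFR. A convex function cannot tend to $-\infty$ at a finite point, so $f(\overline x)=0$ forces $\overline x=\infty$. Then $1/h(x)=\int_0^\infty f(x+u)/f(x)\,du$, and log-convexity makes the integrand increasing in $x$.
\end{proof}

\end{document}
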